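# A non-existence theorem for AdS₃ backgrounds with more than eight supersymmetries of one chirality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a smooth warped AdS₃ solution of 11-dimensional or type II supergravity, with a compact internal space without boundary, preserves at most 8 left-handed and at most 8 right-handed supersymmetries. The bound is sharp. Each chiral Killing superalgebra is $\mathfrak{osp}(n|2)$ with $n\le3$, $\mathfrak{psu}(1,1|2)$ without central terms, or $D(2,1;\gamma)$ with $\gamma>0$.

## 1 Introduction

This paper sharpens the upper bound on the supersymmetry of warped AdS₃ backgrounds in ten and eleven dimensions. The Killing spinors of such a background split into a left and a right sector, $N=N_L+N_R$. In field theory notation, $\mathcal N=(N_L/2,N_R/2)$.

Haupt, Lautz and Papadopoulos [1] proved that $N\le16$ if the solution is smooth and the internal space is compact without boundary. Their proof rests on the homogeneity theorem [2], which is not available for $N\le16$. It therefore leaves room for every $\mathcal N=(p,q)$ with $p+q\le8$, and for most of the Killing superalgebras listed by Beck, Gran, Gutowski and Papadopoulos [3].

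Later work on the remaining cases has proceeded by local classification. Solutions with $\mathfrak f(4)$ and $\mathfrak g(3)$ symmetry were found in [4], and the $\mathcal N=(8,0)$ solutions were classified in [5]. The algebra $\mathfrak{osp}(7|2)$ was treated in [6], together with the type II solutions that realise $\mathfrak{osp}(5|2)$ or $\mathfrak{osp}(6|2)$ on $\mathbb{CP}^3$. The 11-dimensional $\mathcal N=(4,4)$ solutions are described in [7, 8], and [8] lists the general $\mathcal N=(p,8-p)$ case as open. In heterotic supergravity $N\le8$ [9]. For the theories considered here, we know of no general bound stronger than that of [1]. We shall prove the following.

**Theorem.** *Let $\mathrm{AdS}_3\times_wM$ be a smooth solution of 11-dimensional, (massive) IIA or IIB supergravity, with the most general fluxes allowed by the symmetries of $\mathrm{AdS}_3$. Suppose that $M$ is connected, compact and without boundary. Then*
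$$N_L\le8,\qquad N_R\le8 .$$
*Moreover, each non-zero summand of the Killing superalgebra $\mathfrak g_L\oplus\mathfrak g_R$ is one of*
$$\mathfrak{osp}(1|2),\quad\mathfrak{osp}(2|2),\quad\mathfrak{osp}(3|2),\quad\mathfrak{psu}(1,1|2),\quad D(2,1;\gamma)\ \ (0<\gamma\le1).$$

Here $\gamma$ is the ratio of the coefficients of the two compact factors in the odd bracket, so that $D(2,1;1)=\mathfrak{osp}(4|2)$.

The theorem implies $N\le16$ and shows that equality requires $\mathcal N=(4,4)$. It excludes the other maximal cases $(8,0)$, $(7,1)$, $(6,2)$ and $(5,3)$, as well as backgrounds with as few as ten supersymmetries. It also removes the central terms allowed in [1, 3]. The bound is attained by $\mathrm{AdS}_3\times S^3\times T^4$, $\mathrm{AdS}_3\times S^3\times S^3\times S^1$ and their lifts to eleven dimensions, which realise the last two entries of the list [10, 11].

We use the integration of the Killing spinor equations (KSEs) along AdS₃ in [12, 13] and the form of the brackets in [3]. We also use differential identities for spinor bilinears. Several of these are known in some form, in eleven dimensions from [14–17] and in type II from [18–20].

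The strategy is to replace homogeneity by integration over $M$. The superalgebra of one sector is encoded in a symmetric endomorphism $T$ of $\mathfrak{so}(n)$, where $n=N_L/2$. An integral formula shows that $T$ is non-negative. For $n\ge5$, the bilinears attached to the kernel of $T$ are forced to be exact, and this leads to a contradiction unless the kernel is trivial. Only $\mathfrak{osp}(n|2)$ then remains, and we exclude it by studying the isotropy of an $\mathfrak{so}(5)$ subalgebra.

Neither global assumption can be dropped. There are $N_L>8$ solutions with non-compact internal space [5], and others with a bounded internal space and brane sources [6]. By smooth we mean that the warp factor is positive and that the metric, dilaton, field strengths and Killing spinors are smooth and globally defined. In particular, IIB backgrounds patched by duality transformations are not considered.

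Section 2 reduces the theorem to three statements about $T$. These are proved for 11-dimensional supergravity in section 3 and for the type II theories in section 4. Appendix A fixes conventions, and appendices B and C derive the bilinear identities.

## 2 Superalgebras of AdS₃ backgrounds

### 2.1 Killing spinors and internal isometries

We set the AdS₃ radius to one and write
$$ds^2=2\,du\,e^-+A^2dz^2+ds^2(M),\qquad e^-=d\rho-2\rho\,dz-2\rho\,a,\tag{2.1}$$
where $A$ is the warp factor and $a=d\log A$. We also put $m=A^{-1}$.

For compact $M$ the Killing superalgebra is $\mathfrak g_L\oplus\mathfrak g_R$ [3]. An orientation-reversing isometry of AdS₃ exchanges the two sectors, so it suffices to treat the left one. Its Killing spinors are [3, 12, 13]
$$\epsilon_r=\sigma_r,\qquad\hat\epsilon_r=A\Gamma_{-z}\sigma_r+2u\,\sigma_r,\qquad r=1,\dots,n .\tag{2.2}$$
The $\sigma_r$ depend only on $M$, satisfy $\Gamma_+\sigma_r=0$, and can be chosen orthonormal at every point. Each pair $(\epsilon_r,\hat\epsilon_r)$ is a doublet of $\mathfrak{sl}(2,\mathbb R)_L$ and is invariant under $\mathfrak{sl}(2,\mathbb R)_R$.

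For $\xi,\eta\in\mathfrak{so}(n)=\Lambda^2\mathbb R^n$ and an operator $O$ on spinors, define
$$[O]_\xi=\xi^{rs}\langle\sigma_r,O\sigma_s\rangle,\qquad(\xi,\eta)=\tfrac12\operatorname{tr}\xi^T\eta .$$
The internal generators of $\mathfrak g_L$ are
$$V_\xi=Av_\xi,\qquad v_{\xi,i}=\tfrac12[\Gamma_{zi}]_\xi .$$
They are Killing vectors on $M$ that preserve all the fields. By section 3.3 of [3], they act on the spinors as
$$\mathcal L_{V_\xi}\sigma_s=\sigma_r\,(T_\xi)_{rs},\qquad(T_\xi)_{rs}=\xi_{rs}+\tfrac12\alpha_{rsr's'}\,\xi^{r's'},\tag{2.3}$$
where $\alpha$ is a constant 4-form on $\mathbb R^n$. For massive IIA, [3] assumes closure of the superalgebra. We rederive the form of $T$ in section 4.2 without that assumption.

The map $T:\xi\mapsto T_\xi$ is symmetric, and its trace is $\dim\mathfrak{so}(n)$. Every bilinear $b_\xi$ obeys $\mathcal L_{V_\zeta}b_\xi=b_{[T_\zeta,\xi]}$. Applied to $V_\xi$, this gives $[T_\zeta,T_\xi]=T_{[T_\zeta,\xi]}$. Hence
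$$\mathfrak t=\operatorname{im}T\quad\text{and}\quad\mathfrak k=\ker T=\mathfrak t^\perp$$
are a subalgebra and a $\mathfrak t$-module respectively, and $\alpha$ is $\mathfrak t$-invariant. Since $T_{e\wedge e'}\,e'=e$ for every orthonormal pair, $\mathfrak t$ acts irreducibly on $\mathbb R^n$. In particular, no non-zero traceless symmetric matrix is $\mathfrak t$-invariant.

We shall use three elementary facts. In the first two, $b_e$ is a $\mathfrak t$-equivariant family of forms, linear in an element $e$ of an orthogonal module $E$.

**(F1)** If the $b_e$ are closed, their cohomology classes are $\mathfrak t$-invariant, by Cartan's formula. If $E$ has no invariant vectors, then $E=\mathfrak t\cdot E$ and the $b_e$ are exact.

**(F2)** If the $b_e$ are functions and $E$ has no invariant vectors, then $\int b_e=0$.

**(F3)** If $V_\xi(p)=0$, evaluation of the spinors at $p$ intertwines $T_\xi$ with the spin lift of the isotropy action on $T_pM$. All bilinears at $p$ are then equivariant too.

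### 2.2 The kernel of $T$

We claim that *for $n\ge5$ the module $\mathfrak k$ has no invariant vectors.*

Suppose that $0\ne J\in\mathfrak k$ commutes with $\mathfrak t$. By irreducibility we can rescale $J$ to a complex structure, $J=e_{12}+e_{34}+\cdots$, where $e_{rs}=e_r\wedge e_s$. Matrices that anticommute with $J$ are orthogonal to $\mathfrak t$, so $e_{13}-e_{24}\in\mathfrak k$. Therefore
$$0=(e_{13},T_{e_{13}-e_{24}})=1+\alpha_{1234}.$$
In the same way $\alpha_{1,2,2j-1,2j}=-1$ for all $j\ge2$. Then $0=(e_{12},T_J)=2-n/2$, so $n=4$.

### 2.3 Reduction of the theorem

We shall establish three statements for smooth backgrounds with compact $M$.

**(I)** $T\ge0$, and $V_\eta=0$ for all $\eta\in\mathfrak k$.

**(II)** If $n\ge5$, then $\mathfrak k=0$.

**(III)** There is no background with $n\ge5$ and $\alpha=0$.

These imply the theorem. If $n\ge5$, then (II) gives $\mathfrak t=\mathfrak{so}(n)$. The invariant 4-form $\alpha$ must then vanish, which contradicts (III). So $n\le4$.

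For $n\le3$ we have $\alpha=0$, and the superalgebra is $\mathfrak{osp}(n|2)$. For $n=4$, choose the orientation so that $\alpha=b\,e_{1234}$ with $b\ge0$. The eigenvalues of $T$ on the two factors of $\mathfrak{so}(4)$ are $1\pm b$, and (I) gives $b\le1$. For $b<1$ we obtain $D(2,1;\gamma)$ with $\gamma=(1-b)/(1+b)$. For $b=1$ the possible central generators are the $V_\eta$ with $\eta\in\mathfrak k$. These vanish by (I), which leaves $\mathfrak{psu}(1,1|2)$.

## 3 $\mathrm{AdS}_3\times_wM^8$ solutions in 11 dimensions

### 3.1 Fields and Killing spinor equations

The 4-form field strength is $du\wedge e^-\wedge dz\wedge Q+X$, where $Q$ and $X$ are forms on $M$. Put $q=A^{-1}Q$ and $\vartheta=A^2Q$. The Bianchi identity says that $d\vartheta=dX=0$.

Bold letters denote the Clifford elements of forms. The KSEs of [12], as quoted in section 3.2 of [1], can be written as
$$\mathbf X\sigma=C\sigma,\qquad C=6m\Gamma_z+6\mathbf a-2\Gamma_z\mathbf q,\tag{3.1}$$
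$$\nabla_i\sigma=N_i\sigma,\qquad N_i=\tfrac18\mathbf X\Gamma_i+\tfrac14m\Gamma_{zi}-\tfrac14\Gamma_i\mathbf a-\tfrac12a_i-\tfrac14q_i\Gamma_z .\tag{3.2}$$
We have used (3.1) to remove $\Gamma_i\mathbf X\sigma$ from (3.2). The spinors take values in the real 16-dimensional module of $\mathrm{Spin}(9)$, with gamma matrices $\Gamma_z,\Gamma_i$.

### 3.2 Bilinears

Define the symmetric $n\times n$ matrices
$$f_{rs}=\langle\sigma_r,\Gamma_z\sigma_s\rangle,\qquad K_{i,rs}=\langle\sigma_r,\Gamma_i\sigma_s\rangle .$$
Note that $f^2\le1$. Write $f=\bar f\,1+f_0$ and $K=\bar K\,1+K_0$, with $f_0$ and $K_0$ traceless. The antisymmetric bilinears are $v$ and
$$\pi_{ij}=\tfrac12[\Gamma_{ij}],\qquad\omega_{ij}=\tfrac12[\Gamma_{zij}],\qquad\Sigma_{ijk}=\tfrac12[\Gamma_{ijk}],$$
where the label $\xi$ is suppressed. Appendix B shows that
$$d(A^3f)=2A^2K-\vartheta\,1,\qquad\nabla^i(A^5K_i)=-4A^4f,\tag{3.3}$$
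$$d(A\omega)=-i_VX,\qquad d(A^4\pi)=-\vartheta\wedge A\omega\pm A^3\,i_V{*X},\tag{3.4}$$
$$\nabla^i(A^3\pi_{ij})=-2A^2v_j,\qquad\nabla^i(A^6\omega_{ij})=A^3\pi_{jk}\vartheta^k .\tag{3.5}$$
The sign in (3.4) depends on the orientation and will not matter.

If $T_\xi=\lambda\xi$ and $\Theta=i_{V_\xi}(A\omega_\xi)$, then appendix B also gives
$$\nabla^k(A^5\Sigma_{kjl}V^l)=4A^3\Theta_j-2\lambda A^5\operatorname{tr}(\xi^TK_j\xi),\tag{3.6}$$
$$\nabla^i(A^7\pi_{ij}V^j)=4\lambda A^7(\xi,\xi)-6A^7|v|^2+A^3\,\vartheta\cdot\Theta .\tag{3.7}$$

### 3.3 $T$ is non-negative

Let $T_\xi=\lambda\xi$. Then $V_\xi$ preserves $A\omega_\xi$, so $\Theta$ is closed by (3.4). The form $A^2K$ is closed by (3.3). Hence $\Theta-\frac12\lambda A^2\operatorname{tr}(\xi^TK\xi)$ is closed, while (3.6) says that $A^3$ times this form is co-exact. Closed and co-exact forms are orthogonal on $M$, so
$$i_{V_\xi}(A\omega_\xi)=\tfrac12\lambda A^2\operatorname{tr}(\xi^TK\xi).\tag{3.8}$$

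Insert this into (3.7) and integrate. The term containing $K_0$ drops out by (F2), and we find
$$\lambda\,(\xi,\xi)\,I=6\int A^7|v_\xi|^2,\qquad I=\int\big(4A^7+A^5\,\vartheta\cdot\bar K\big).\tag{3.9}$$
The number $I$ does not depend on $\xi$. For $n\ge2$ the trace of $T$ is positive, so some eigenvalue is positive. Its vector field is non-zero by (2.3), and therefore $I>0$. It follows that every eigenvalue is non-negative, and that $\lambda=0$ forces $V_\xi=0$. This proves (I).

### 3.4 $N_L>8$ solutions with degenerate $T$

Suppose that $n\ge5$ and $\mathfrak k\ne0$. In this subsection the antisymmetric bilinears are taken along $\eta\in\mathfrak k$, so that $V=0$.

By (3.4), (F1) and section 2.2, we have $A\omega=d\mu$. Choosing $\mu$ co-exact makes it equivariant in $\eta$. Then $A^4\pi-\vartheta\wedge\mu$ is closed and equivariant, and so it is exact as well. Integration by parts with (3.5) gives
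$$\int A^7|\pi|^2=\int A^3\pi\cdot(\vartheta\wedge\mu),$$
$$\int A^7|\omega|^2=-\int\mu^j\,\nabla^i(A^6\omega_{ij})=\int A^3\pi\cdot(\vartheta\wedge\mu).$$
Therefore
$$\int A^7\big(|\pi|^2-|\omega|^2\big)=0 .\tag{3.10}$$

We now rewrite this integral as a sum of non-negative terms. The antisymmetric $16\times16$ matrix $\mathcal J=\eta^{rs}\sigma_r\sigma_s^T$ has the expansion
$$\mathcal J=\tfrac18\big(v^i\Gamma_{zi}+\tfrac12\pi^{ij}\Gamma_{ij}+\tfrac12\omega^{ij}\Gamma_{zij}+\tfrac16\Sigma^{ijk}\Gamma_{ijk}\big).$$
The traces of $\mathcal J^T\mathcal J$, $\mathcal J^T\Gamma_z\mathcal J\Gamma_z$ and $\mathcal J^T\Gamma_i\mathcal J\Gamma^i$ give
$$\begin{aligned}4\operatorname{tr}(\eta^T\eta)&=|v|^2+|\pi|^2+|\omega|^2+|\Sigma|^2,\\4\operatorname{tr}(\eta^Tf\eta f)&=-|v|^2+|\pi|^2+|\omega|^2-|\Sigma|^2,\\4\operatorname{tr}(\eta^TK_i\eta K^i)&=6|v|^2+4|\pi|^2-4|\omega|^2-2|\Sigma|^2 .\end{aligned}$$
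As $v=0$, these imply
$$|\pi|^2-|\omega|^2=\operatorname{tr}\big(\eta^T\eta-\eta^Tf\eta f+\eta^TK_i\eta K^i\big).\tag{3.11}$$

The traceless part of (3.3) gives, after an integration by parts,
$$\int A^7\,K_{0,rs}\cdot K_{0,r's'}=2\int A^7f_{0,rs}\,f_{0,r's'} .$$
Terms linear in $f_0$ or $K_0$ integrate to zero by (F2). So (3.10) and (3.11) become
$$\int A^7\Big(\big(1-\bar f^2+|\bar K|^2\big)\operatorname{tr}\eta^T\eta+\operatorname{tr}(\eta^Tf_0\eta f_0)\Big)=0 .$$
With $\|Y\|^2=\operatorname{tr}Y^TY$, we have
$$\operatorname{tr}(\eta^Tf_0\eta f_0)=\tfrac12\|f_0\eta+\eta f_0\|^2-\operatorname{tr}(\eta^Tf_0^2\eta).$$
Using (F2) once more, we arrive at
$$\int A^7\Big(\operatorname{tr}\big(\eta^T(1-f^2)\eta\big)+|\bar K|^2\|\eta\|^2+\tfrac12\|f_0\eta+\eta f_0\|^2\Big)=0 .\tag{3.12}$$

All three terms are non-negative, so they vanish for every $\eta\in\mathfrak k$. The second gives $\bar K=0$, and then $\bar f=0$ by (3.3). The images of the matrices $\eta\in\mathfrak k$ span a $\mathfrak t$-invariant subspace, which must be $\mathbb R^n$. Hence the first term gives $f^2=1$. By the third, $f$ anticommutes with $\mathfrak k$.

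Fix a point of $M$ and let $W_\pm$ be the eigenspaces of $f$ there. Both have dimension $n/2\ge3$, and $\mathfrak k\subset W_+\wedge W_-$. Taking orthogonal complements gives $\mathfrak t\supset\mathfrak{so}(W_+)\oplus\mathfrak{so}(W_-)$. This subalgebra acts irreducibly on $W_+\wedge W_-$, so $\mathfrak k=W_+\wedge W_-$. But then $\mathfrak t$ preserves $W_+$, contrary to its irreducibility. This proves (II).

### 3.5 $N_L>8$ solutions with $\mathfrak{osp}(n|2)$ symmetry

Suppose that $n\ge5$ and $\alpha=0$. Keep five of the spinors and the algebra $\mathfrak{so}(5)$ that rotates them, so that $f$ and $K$ are now $5\times5$ matrices. Equation (3.8) holds with $\lambda=1$ for every $\xi$. If $\mathfrak h\subset\mathfrak{so}(5)$ is the isotropy algebra of a point $p$, it gives
$$\operatorname{tr}(\xi^TK\xi)=0\quad\text{at }p,\qquad\xi\in\mathfrak h .\tag{3.13}$$

Take $p$ in the open dense set of principal orbits. There $T_pM$ is the sum of $\mathfrak{so}(5)/\mathfrak h$ and a trivial module, and $\dim\mathfrak h\ge2$. Up to conjugacy, the subalgebras of $\mathfrak{so}(5)$ of dimension at least two fall into four cases.

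1. **$\mathfrak h$ is a Cartan subalgebra.** The weights of $T_pM$ are the roots $\pm x_1,\pm x_2,\pm x_1\pm x_2$. Every spinor weight then has a half-odd coefficient of $x_1$. Since $\mathbb R^5$ has a zero weight, this contradicts (F3).

2. **$\mathfrak h=\mathfrak{so}(3)$ acts irreducibly on $\mathbb R^5$.** Then $T_pM=\mathbf7\oplus\mathbf1$, and the spinors form two copies of $\mathbf7\oplus\mathbf1$. They contain no $\mathbf5$, again contradicting (F3).

3. **$\mathfrak h$ is the standard $\mathfrak{so}(3)$ or $\mathfrak{so}(3)\oplus\mathfrak{so}(2)$.** Let $U=\mathbb R^3$ be the subspace rotated by $\mathfrak{so}(3)$. The traceless symmetric matrices on $U$ have spin 2, while $T_pM$ contains only spins 0 and 1.

4. **$\mathfrak h$ is $\mathfrak{su}(2)$, $\mathfrak u(2)$, $\mathfrak{so}(4)$ or $\mathfrak{so}(5)$,** where $\mathfrak{su}(2)$ is an ideal of $\mathfrak{so}(4)$. Let $U=\mathbb R^4$ be the subspace rotated by this $\mathfrak{su}(2)$. The traceless symmetric matrices on $U$ have spin 1, while $T_pM$ contains only spins 0 and $\frac12$.

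In cases 3 and 4, (F3) shows that the restrictions of $f$ and $K_i$ to $U$ are multiples of the identity. Then (3.13) gives $K|_U=0$. Every unit spinor satisfies
$$\langle\sigma,\Gamma_z\sigma\rangle^2+\sum_i\langle\sigma,\Gamma_i\sigma\rangle^2=1,$$
because this holds for an eigenvector of $\Gamma_z$ and $\mathrm{Spin}(9)$ is transitive on $S^{15}$. Hence $f|_U=\pm1$. Since $\dim U\ge3$ and $f^2\le1$, we get $|\operatorname{tr}f|\ge1$.

By continuity this inequality holds on all of $M$, so $\operatorname{tr}f$ has a fixed sign. However, (3.3) gives $\int A^4\operatorname{tr}f=0$. This contradiction proves (III), and the theorem follows in eleven dimensions.

## 4 $\mathrm{AdS}_3\times_wM^7$ solutions in (massive) IIA and IIB

### 4.1 Fields and Killing spinor equations

We use the string frame and the democratic formulation [21], with dilaton $\Phi$, NS flux $H$ and total RR flux $F$. The latter satisfies $d_HF=0$, where $d_H=d-H\wedge$.

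As in [5], we may assume that $H$ has no component along AdS₃. Indeed, suppose that it contains $h\,\mathrm{vol}(\mathrm{AdS}_3)$ with a constant $h\ne0$.

- In IIA, the electric parts of $dF_2=F_0H$ and $dF_4=H\wedge F_2$ show that $F_0=0$ and that $F_2$ is exact. The solution and its Killing spinors lift to a smooth 11-dimensional background with internal space $M\times S^1$, and the theorem follows from section 3.
- In IIB, the electric part of $dF_3=H\wedge F_1$ shows that $F_1=dC_0$ globally. The closed doublet $(H,F_3+C_0H)$ has constant electric components, and an $SL(2,\mathbb R)$ transformation sets $h=0$. This preserves smoothness and the Killing superalgebra.

Write $\epsilon=\epsilon^1+\epsilon^2$ for the two Majorana–Weyl parameters, and let $\mathcal P$ act on them as $+1$ and $-1$. The KSEs are
$$\big(\nabla_M-\tfrac14\mathbf H_M\mathcal P+\mathcal F\Gamma_M\big)\epsilon=0,\qquad\big(\Gamma^M\nabla_M-\tfrac14\mathbf H\mathcal P-\Gamma^M\partial_M\Phi\big)\epsilon=0,$$
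where $\mathcal F$ is linear in the RR fields. Put $\gamma_i=\Gamma_{zi}$ and $B=\mathcal F\Gamma_z$. The matrix $B$ is symmetric and anticommutes with $\mathcal P$, and the equations on $M$ are (appendix C)
$$\begin{gathered}\nabla_i\sigma=\big(\tfrac14\mathbf H_i\mathcal P-\tfrac12a_i-B\gamma_i\big)\sigma,\qquad B\sigma=-\tfrac12(m+a^i\gamma_i)\sigma,\\\Gamma^i\nabla_i\sigma=\big(\tfrac14\mathbf H\mathcal P+\Gamma^i\partial_i\Phi-2\mathbf a-\tfrac32m\Gamma_z\big)\sigma .\end{gathered}\tag{4.1}$$

We also need a result of Tomasiello [18]. For any Killing spinor, let $k$ and $\tilde k$ be the suitably normalised sum and difference of the 1-form bilinears of $\epsilon^1$ and $\epsilon^2$. Regard $\Psi=\epsilon^1\otimes\bar\epsilon^2$ as a sum of forms. Then
$$d\tilde k=i_kH,\qquad d_H(e^{-\Phi}\Psi)=-(i_k+\tilde k\wedge)F .\tag{4.2}$$

For $\epsilon=\sigma$ we have $k\propto\partial_u$ and $\tilde k\propto(|\sigma^1|^2-|\sigma^2|^2)\,e^-$. The $d\rho\wedge dz$ component of $d\tilde k=0$ gives $|\sigma^1|=|\sigma^2|$, as is known from [19]. Polarising this equality shows that
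$$\chi^1_r=\sqrt2\,\sigma^1_r,\qquad\chi^2_r=\begin{cases}\sqrt2\,\Gamma_z\sigma^2_r&\text{in IIA},\\\sqrt2\,\sigma^2_r&\text{in IIB}\end{cases}$$
are two orthonormal families. Both lie in the same real 8-dimensional module $S$ of the $\gamma_i$.

### 4.2 $T$ is non-negative

Define
$$\tilde v_i=\tfrac12[\mathcal P\gamma_i],\qquad\tilde V=A\tilde v,\qquad\pi_{ij}=\tfrac12[\Gamma_{ij}],\qquad\tilde\pi_{ij}=\tfrac12[\mathcal P\Gamma_{ij}].$$
For $c=1,2$, let $v^c_{\xi,i}=\frac12\xi^{rs}\langle\chi^c_r,\gamma_i\chi^c_s\rangle$. Then
$$v=\tfrac12(v^1+\kappa v^2),\qquad\tilde v=\tfrac12(v^1-\kappa v^2),\tag{4.3}$$
where $\kappa=-1$ in IIA and $\kappa=1$ in IIB. Appendix C shows that
$$d\tilde V=i_VH,\tag{4.4}$$
$$\nabla^i(A^3e^{-2\Phi}\pi_{ij})=-2A^2e^{-2\Phi}v_j,\qquad\nabla^i(A^5e^{-2\Phi}\tilde\pi_{ij})=-4A^4e^{-2\Phi}\tilde v_j,\tag{4.5}$$
$$2(\eta,T_\xi)=v_\xi\cdot v_\eta-\pi_{\eta,jk}V^j_\xi a^k+\tfrac12\,dV_\xi\cdot\pi_\eta+\tfrac12\,d\tilde V_\xi\cdot\tilde\pi_\eta .\tag{4.6}$$

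Multiply (4.6) by $w=A^5e^{-2\Phi}$ and integrate the last two terms by parts using (4.5). They contribute $v_\xi\cdot v_\eta+\pi_{\eta,jk}V^j_\xi a^k$ and $2\tilde v_\xi\cdot\tilde v_\eta$ respectively. The terms containing $a$ cancel, and so
$$(\eta,T_\xi)\int w=\int w\,\big(v_\xi\cdot v_\eta+\tilde v_\xi\cdot\tilde v_\eta\big).\tag{4.7}$$
This proves (I), and it shows that $\tilde V_\eta$ also vanishes for $\eta\in\mathfrak k$.

For a unit spinor $\chi\in S$, the $\gamma_i\chi$ form an orthonormal basis of $\chi^\perp$. Hence $|v^c_\xi|^2=(\xi,\xi)$ for decomposable $\xi$, and polarisation gives
$$v^c_\xi\cdot v^c_\eta=(\xi,\eta)+\beta^c(\xi\wedge\eta),\tag{4.8}$$
where $\beta^c$ is a point-dependent 4-form on $\mathbb R^n$. Thus (4.7) reproduces (2.3), with $\alpha$ equal to the $w$-weighted mean of $\frac12(\beta^1+\beta^2)$.

### 4.3 $N_L>8$ solutions with degenerate $T$

Apply the polarised form of (4.2) to
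$$\Psi_\xi\propto\xi^{rs}\big(\epsilon^1_r\otimes\bar{\hat\epsilon}{}^2_s+\hat\epsilon^1_s\otimes\bar\epsilon^2_r\big),$$
normalised so that $k=V_\xi$ and $\tilde k=\tilde V_\xi$. This combination is invariant under $\mathfrak{so}(2,2)$. It therefore has the form $\Psi_\xi=\psi_\xi+\mathrm{vol}(\mathrm{AdS}_3)\wedge\psi'_\xi$, with $\psi_\xi$ and $\psi'_\xi$ forms on $M$. The internal part of (4.2) is
$$d_H(e^{-\Phi}\psi_\xi)=-(i_{V_\xi}+\tilde V_\xi\wedge)F|_M .\tag{4.9}$$
Also, (4.4) implies
$$\{d_H,\ i_{V_\xi}+\tilde V_\xi\wedge\}=\mathcal L_{V_\xi}.\tag{4.10}$$

The bispinor $\Psi_\xi$ is an eigenvector of left multiplication by the chirality matrix. On forms this operation is a Hodge star, up to degree-dependent signs, and it conjugates $d_H$ into its formal adjoint. In particular $\psi_\xi$ determines $\psi'_\xi$. For each $c$, the $2n$ spinors $\epsilon^c_r,\hat\epsilon^c_r$ are pointwise independent, because the $\chi^c_r$ are. Hence $\psi_\xi\ne0$ whenever $\xi\ne0$.

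Now let $n\ge5$ and $\eta\in\mathfrak k$. Since $V_\eta=\tilde V_\eta=0$, the 10-dimensional form $e^{-\Phi}\Psi_\eta$ is annihilated by $d_H$, and hence also by its adjoint. On $M$ this reads
$$d_H(e^{-\Phi}\psi_\eta)=0,\qquad d_H^\dagger(A^3e^{-\Phi}\psi_\eta)=0 .$$
By section 2.2, $\eta$ is a sum of commutators $[T_\zeta,\eta']$ with $\eta'\in\mathfrak k$. So $e^{-\Phi}\psi_\eta$ is a sum of Lie derivatives of $d_H$-closed forms, and it is $d_H$-exact by (4.10). It follows that
$$\int A^3e^{-2\Phi}|\psi_\eta|^2=0 .$$
Hence $\eta=0$, which proves (II).

### 4.4 $N_L>8$ solutions with $\mathfrak{osp}(n|2)$ symmetry

Suppose that $n\ge5$ and $\alpha=0$. As before, we keep five spinors and the corresponding $\mathfrak{so}(5)$.

#### 4.4.1 The spinors at a point

The function $V_\xi\cdot\tilde V_\xi=\frac14A^2(\beta^1-\beta^2)(\xi\wedge\xi)$ is constant, by (4.4) and $\mathcal L_{V_\xi}\tilde V_\xi=0$. So $A^2(\beta^1-\beta^2)$ is a constant, and hence invariant, 4-form on $\mathbb R^5$. It must vanish, which gives
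$$\beta^1=\beta^2={*x},\qquad V_\xi\cdot\tilde V_\xi=0,$$
for an equivariant map $x:M\to\mathbb R^5$.

The Gram matrix (4.8) has eigenvalues $1\pm|x|$, each three times, and the eigenvalue $1$ four times. Its rank is at most $\dim M=7$, so $|x|=1$. Decompose
$$\mathfrak{so}(5)=\Lambda^+\oplus\Lambda^-\oplus(x\wedge x^\perp),$$
where $\Lambda^\pm$ are the two ideals of $\mathfrak{so}(x^\perp)$ and $\Lambda^-$ is the common kernel of $v^1$ and $v^2$. The isotropy algebra $\mathfrak h$ of a point $p$ contains $\Lambda^-$ and annihilates $x$. Moreover, $v^1$ gives an isomorphism of $\mathfrak h$-modules
$$T_pM\cong\Lambda^+\oplus x^\perp .\tag{4.11}$$

Under $\Lambda^-$, the spin module $S$ is therefore the sum of one copy of $\mathbb R^4$ and four singlets. By (F3), both $\chi^1$ and $\chi^2$ map $x^\perp$ onto this copy of $\mathbb R^4$. Hence $\chi^2=\chi^1\circ R$ on $x^\perp$, where $R$ is orthogonal and commutes with $\Lambda^-$. Such a map has the form
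$$R=\cos\theta+\sin\theta\,J,\qquad J\in\Lambda^+,\quad J^2=-1\text{ on }x^\perp .$$
Then (4.3) becomes
$$V_\xi(p)=\tfrac12A\,v^1_{\xi+\kappa R\xi R^{-1}},\qquad\xi\in\Lambda^+ .\tag{4.12}$$

By (2.2), the lowest component of $\psi_\xi$ is a non-zero constant times $A\xi^{rs}\langle\chi^1_r,\chi^2_s\rangle$ in IIA, and times $A\xi^{rs}\langle\chi^1_r,\gamma_i\chi^2_s\rangle$ in IIB. At $p$ this gives
$$\psi_J^{(0)}\propto A\sin\theta\quad\text{(IIA)},\qquad\psi_J^{(1)}\propto A\cos\theta\;v^1_J\quad\text{(IIB)}.\tag{4.13}$$

Finally, $(i_{V_\xi}+\tilde V_\xi\wedge)\,e^{-\Phi}\psi_\xi$ is $d_H$-closed, by (4.9), (4.10) and $V_\xi\cdot\tilde V_\xi=0$. Its lowest component $\Theta_\xi$ is thus closed. By (F1), its cohomology class is an invariant quadratic form on $\mathfrak{so}(5)$. Hence *the class of $\Theta_\xi$ is $(\xi,\xi)$ times a fixed class.*

#### 4.4.2 (Massive) IIA

Put $\mu_\xi=e^{-\Phi}\psi^{(0)}_\xi$. Then
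$$d\mu_\xi=-i_{V_\xi}F_2-F_0\tilde V_\xi,\qquad\Theta_\xi=e^{-\Phi}i_{V_\xi}\psi^{(2)}_\xi+\mu_\xi\tilde V_\xi .\tag{4.14}$$

Fix $p$ and the associated $J$. Since $\kappa=-1$, (4.12) gives $V_J(p)=0$. Let $Z$ be the component through $p$ of the zero set of the Killing vector $V_J$. It is a compact submanifold, and its tangent space is the subspace fixed by $J$. By (4.11) this is the line spanned by $v^1_J$, so $Z$ is a circle.

The equivariant map $x:M\to S^4$ is a submersion with 3-dimensional fibres. If $\sin\theta$ vanished everywhere, then $V_J$ would vanish on the whole fibre through $p$, which is impossible. We may therefore choose $p$ with $\sin\theta\ne0$. Then $\mu_J(p)\ne0$ by (4.13).

Along $Z$ we have $Jx=0$, so $x$ and $\Lambda^\pm$ are constant there. Also $\tilde V_J=Av^1_J$ on $Z$, and this vector is tangent to $Z$ and nowhere zero. Hence $\oint_Z\tilde V_J\ne0$. Integrating the first equation of (4.14) around $Z$ gives $F_0=0$, and then $\mu_J$ is constant on $Z$. Consequently
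$$\oint_Z\Theta_J=\mu_J(p)\oint_Z\tilde V_J\ne0 .$$

Now take $J'\in\Lambda^-$ with the same norm as $J$. Both $V_{J'}$ and $\tilde V_{J'}$ vanish on $Z$, so $\oint_Z\Theta_{J'}=0$. But $\Theta_J$ and $\Theta_{J'}$ are cohomologous. This contradiction proves (III) in IIA.

#### 4.4.3 IIB

Here $\Theta_\xi=e^{-\Phi}i_{V_\xi}\psi^{(1)}_\xi$ is a function, so it equals a constant times $(\xi,\xi)$. It vanishes at $p$ for $\xi\in\Lambda^-$, and hence it vanishes identically.

Since $\kappa=1$, we have $V_J(p)=Av^1_J\ne0$. Then $\Theta_J=0$ and (4.13) give $\cos\theta=0$, so $R=\pm J$. By (4.12), the isotropy algebra contains the plane in $\Lambda^+$ orthogonal to $J$. This plane generates $\Lambda^+$, so $V_J(p)=0$, which is a contradiction. This proves (III) in IIB and completes the proof of the theorem.

## Appendix A Conventions

For $k$-forms, $b\cdot b'=\frac1{k!}b_{i_1\dots i_k}b'^{\,i_1\dots i_k}$ and $|b|^2=b\cdot b$. The Clifford element of $b$ is $\mathbf b=\frac1{k!}b_{i_1\dots i_k}\Gamma^{i_1\dots i_k}$, and $\mathbf H_i=\frac12H_{ijk}\Gamma^{jk}$. The slash notation of [1] omits these factorials. Vectors and 1-forms on $M$ are identified by the metric, and $\int$ is the Riemannian integral over $M$.

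The spinor inner product is real and positive, and spacelike gamma matrices are symmetric. A product of $k$ distinct ones is symmetric for $k\equiv0,1$ and antisymmetric for $k\equiv2,3\pmod4$. Thus $[O]=-[O^T]$ for a Clifford element $O$. If $O$ is a constant antisymmetric one, then $\nabla_i[O]=2[O\nabla_i]$. The spinorial Lie derivative is
$$\mathcal L_V=\nabla_V+\tfrac14\nabla_iV_j\,\Gamma^{ij}.\tag{A.1}$$

## Appendix B Bilinear identities in 11 dimensions

Since $\Gamma^i\mathbf X\Gamma_i=0$ in eight dimensions,
$$D:=\Gamma^iN_i=-2m\Gamma_z-\tfrac52\mathbf a+\tfrac14\Gamma_z\mathbf q .$$

**Equation (3.3).** For a unit Killing spinor, transposition and (3.1) give
$$\langle\sigma,\Gamma_z\mathbf X\Gamma_i\sigma\rangle=\langle\sigma,\Gamma_i\Gamma_zC\sigma\rangle=6mK_i-6a_if-2q_i .$$
Hence
$$\nabla_if=2\langle\sigma,\Gamma_zN_i\sigma\rangle=2mK_i-3a_if-q_i,\qquad\nabla^iK_i=2\langle\sigma,D\sigma\rangle=-4mf-5a\cdot K .$$
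Polarisation gives (3.3).

For the remaining identities we use $[O\mathbf X]=[OC]$. The case $O=1$ gives $q\cdot v=0$. We also need
$$\begin{aligned}{}[\Gamma_jC]&=-12mv_j+12\pi_{jk}a^k+4\omega_{jk}q^k,\\ [\Gamma_{zj}C]&=12\omega_{jk}a^k+4\pi_{jk}q^k,\\ [\Gamma_{jl}C]&=12m\omega_{jl}+12\Sigma_{jlk}a^k+4(q\wedge v)_{jl},\\ [\Gamma_{ijk}C]&=(12\,a\wedge\pi+4\,q\wedge\omega)_{ijk},\\ [\Gamma_{zijk}C]&=(-12m\Sigma+12\,a\wedge\omega+4\,q\wedge\pi)_{ijk}.\end{aligned}$$

**Equation (3.4).** If a monomial of $\mathbf X$ contains $s$ of the indices $i,j,k$, then on that monomial
$$\sum_{\rm cyclic}\Gamma_{jk}\mathbf X\Gamma_i=(3-2s)\,\Gamma_{ijk}\mathbf X .$$
Only $s=1,3$ contribute to $d\omega$, and only $s=0,2$ contribute to $d\pi$. Separating the terms with $s=3$ and $s=0$ respectively, we find
$$\begin{aligned}(d\omega)_{ijk}&=\tfrac18[\Gamma_{zijk}C]+\big(-i_vX+\tfrac32m\Sigma-\tfrac52a\wedge\omega-\tfrac12q\wedge\pi\big)_{ijk},\\(d\pi)_{ijk}&=-\tfrac18[\Gamma_{ijk}C]+\big(\pm i_v{*X}-\tfrac52a\wedge\pi-\tfrac12q\wedge\omega\big)_{ijk}.\end{aligned}$$
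So $d\omega=-a\wedge\omega-i_vX$ and $d\pi=-4a\wedge\pi-q\wedge\omega\pm i_v{*X}$, which is (3.4).

**Equation (3.5).** Transposition gives $[\mathbf X\Gamma_j]=-[\Gamma_jC]$ and $[\Gamma_z\mathbf X\Gamma_j]=[\Gamma_{zj}C]$. Therefore
$$[N_j]=2mv_j-2\pi_{jk}a^k-\tfrac12\omega_{jk}q^k,\qquad[\Gamma_zN_j]=\omega_{jk}a^k+\tfrac12\pi_{jk}q^k .\tag{B.1}$$
Using $\Gamma_{ij}=\delta_{ij}-\Gamma_j\Gamma_i$, we obtain
$$\begin{aligned}\nabla^i\pi_{ij}&=[N_j]-[\Gamma_jD]=3\pi_{jk}a^k-2mv_j,\\\nabla^i\omega_{ij}&=[\Gamma_zN_j]-[\Gamma_{zj}D]=6\omega_{jk}a^k+\pi_{jk}q^k,\end{aligned}$$
which is (3.5).

**Equation (3.6).** Let $Y_{jl}$ be the part of $[\Gamma_{jl}\mathbf X]$ that comes from monomials containing neither $j$ nor $l$. Monomials containing exactly one of these indices do not contribute. The same counting as above gives
$$[\Gamma_j\mathbf X\Gamma_l]=2Y_{jl}-[\Gamma_{jl}C],\qquad[\Gamma_{kjl}\mathbf X\Gamma^k]=2[\Gamma_{jl}C]-4Y_{jl}.$$
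It follows that
$$\begin{aligned}{}[\Gamma_jN_l]&=\tfrac14Y_{jl}-2m\omega_{jl}-2\Sigma_{jlk}a^k-\tfrac12q_jv_l+q_lv_j,\\\nabla^k\Sigma_{kjl}&=-\tfrac12Y_{jl}-\Sigma_{jlk}a^k+q_jv_l-q_lv_j .\end{aligned}$$
The flux term $Y$ cancels in the combination
$$\nabla^k\Sigma_{kjl}+2[\Gamma_jN_l]=-4m\omega_{jl}-5\Sigma_{jlk}a^k+q_lv_j .$$
By (A.1), $\Sigma_{kjl}\nabla^kV^l=2V^l[\Gamma_jN_l]-2[\Gamma_j\mathcal L_V]$. Since $q\cdot V=0$, we get
$$\nabla^k(A^5\Sigma_{kjl}V^l)=-4A^4\omega_{jl}V^l-2A^5[\Gamma_j\mathcal L_V].$$
This is (3.6), because $[\Gamma_j\mathcal L_V]=\lambda\operatorname{tr}(\xi^TK_j\xi)$.

**Equation (3.7).** By (A.1) and (B.1),
$$\pi^{ij}\nabla_iV_j=2[\mathcal L_V]-4|v|^2+4\pi_{jk}V^ja^k+\omega_{jk}V^jq^k,$$
where $[\mathcal L_V]=2\lambda(\xi,\xi)$. By (3.5),
$$A^{-7}V^j\nabla^i(A^7\pi_{ij})=-2|v|^2-4\pi_{jk}V^ja^k .$$
The sum of these two equations is (3.7).

## Appendix C Bilinear identities in type II

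**Equation (4.1).** For $\epsilon=\sigma$, the 10-dimensional covariant derivatives at $\rho=0$ are $\frac12(m+\Gamma_z\mathbf a)\sigma$ along $z$ and $(\nabla_i+\frac12a_i)\sigma$ along $M$. This gives the first two equations. Each term of $\mathcal F$ contains either all three AdS₃ gamma matrices or none. By the gravitino equation, the three AdS₃ directions then contribute equally to the Dirac operator, which gives the third equation.

On $\ker\Gamma_+$, the matrix $B$ is a combination of
$$\begin{aligned}&\Gamma_z,\quad\Gamma_{ijz}\Gamma_{11},\quad\Gamma_{ijklz},\quad\Gamma_i&&\text{in IIA},\\&\Gamma_{iz}\otimes i\tau_2,\quad1\otimes\tau_1,\quad\Gamma_{ijkz}\otimes\tau_1,\quad\Gamma_{ij}\otimes i\tau_2&&\text{in IIB},\end{aligned}$$
where the $\tau$'s are Pauli matrices. All of these are symmetric. They anticommute with $\mathcal P$, which is $\pm\Gamma_{11}$ in IIA and $\tau_3$ in IIB.

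**Equation (4.4).** We have
$$\nabla_i\tilde v_j=-a_i\tilde v_j+\tfrac12H_{ijk}v^k-[\mathcal P\gamma_jB\gamma_i].$$
Transposition shows that the last term is symmetric in $i$ and $j$. Antisymmetrising gives (4.4).

**Equations (4.5) and (4.6).** Transposition gives $[B\gamma_j]=[\gamma_jB]$ and $[\mathcal PB\gamma_j]=-[\mathcal P\gamma_jB]$. The algebraic equation in (4.1) then eliminates the RR fields:
$$\begin{aligned}{}[\nabla_j]&=\tfrac14H_{jkl}\tilde\pi^{kl}+mv_j-\pi_{jk}a^k,\\ [\mathcal P\nabla_j]&=\tfrac14H_{jkl}\pi^{kl}-m\tilde v_j+\tilde\pi_{jk}a^k .\end{aligned}\tag{C.1}$$
The last equation of (4.1) gives
$$[\Gamma_j\Gamma^i\nabla_i]=\tfrac14H_{jkl}\tilde\pi^{kl}+\pi_{jk}(2\partial^k\Phi-4a^k)+3mv_j .$$
The same formula holds with $\mathcal P$ inserted, after exchanging tilded and untilded bilinears. Subtracting these from (C.1), we find
$$\nabla^i\pi_{ij}=\pi_{jk}(3a^k-2\partial^k\Phi)-2mv_j,\qquad\nabla^i\tilde\pi_{ij}=\tilde\pi_{jk}(5a^k-2\partial^k\Phi)-4m\tilde v_j,$$
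which is (4.5). Finally, (A.1) gives
$$2(\eta,T_\xi)=[\mathcal L_{V_\xi}]_\eta=V^j_\xi\,[\nabla_j]_\eta+\tfrac12\,dV_\xi\cdot\pi_\eta .$$
Substituting (C.1) and (4.4) yields (4.6).
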